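\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Exact Correlators of Irregular Gaiotto States\\[1mm] of Arbitrary Rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the $N$-point functions of irregular vertex operators of arbitrary ranks in Liouville theory by applying a universal differential operator of infinite order to the $N$-point function of primaries. Its coefficients are built from Calogero--Sutherland resolvents and need no regularization. We prove that the result is an entire function, of order at most two, of all the irregular parameters. This holds for every complex central charge and all non-degenerate momenta (almost all, if $c\le1$). The three-point function is the DOZZ correlator times an entire function which generically has zeros; this corrects the exponential formula of Choi, Polyakov and Zhang. We also give a convergence criterion for general irregular states of integer or half-integer rank in a Verma module, and show that their conformal blocks have a positive radius of convergence in every channel and genus.
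\end{abstract}

\section{Introduction}

An irregular Gaiotto state of rank $p$ is what remains of $p+1$ Liouville primaries that collide while their momenta grow. Such states carry the AGT correspondence over to asymptotically free and Argyres--Douglas theories \cite{AGT,G,BMT,GT}. They obey
\begin{equation}\label{irr}
L_k|I\rangle=\Lambda_k|I\rangle\quad(p\le k\le 2p),\qquad L_k|I\rangle=0\quad(k>2p).
\end{equation}
Let $c=1+6Q^2$, $Q=b+b^{-1}$, so that the primary $e^{2\al\phi}$ has weight $\Delta=\al(Q-\al)$. A solution of (\ref{irr}) is created by the vertex operator \cite{NS,GT,PR}
\begin{equation}\label{W}
W_p(\al,t|\xi)=\;:\exp\Big(2\al\phi+2\sum_{k=1}^p\frac{t_k}{k!}\,\pa^k\phi\Big):(\xi),
\end{equation}
whose multipole moments $t_k$ (zero for $k>p$) determine the eigenvalues:
\begin{equation}
\Lambda_k=\big((k+1)Q-2\al\big)t_k-\sum_{j=1}^{k-1}t_jt_{k-j}.
\end{equation}

Choi, Polyakov and Zhang \cite{CPZ} proposed to reduce all correlators of the operators (\ref{W}) to correlators of primaries. Their answer is the primary correlator times the exponential of a quadratic form in the multipoles. The coefficients of the form diverge, and they regularized them up to rank two and three points. Irregular states and blocks of high rank have otherwise been constructed mainly as formal series \cite{GT,FJK,Nag}. Convergence proofs based on instanton sums reach ranks at most one \cite{ILT,FM,ABT,LF}, and the most general of them \cite{LF} excludes real $b$. Probabilistic Liouville theory gives regular blocks in all channels, for $c>25$ and almost every internal momentum in the physical spectrum \cite{GKRV,BGKRX}. Work on regular blocks with arbitrary $c$ is announced in \cite{CJSWZ}. For generic momenta, we know of no convergence theorem in rank two or higher, or with three or more irregular points.

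Here we carry out the reduction to primaries exactly, for all ranks and all $N$, and prove that it converges for all values of the multipoles. The singular conformal transformation of \cite{CPZ} is replaced by the linear map that rewrites polynomials in derivatives of $\phi$ as Virasoro descendants. The main new ingredient is a proof that the norm of this map grows at most exponentially with the level, for every complex $c$. The exact answer is not an exponential, so the formula of \cite{CPZ} cannot hold for generic momenta, whichever regularization is used.

In Section 2 we construct the map and derive the general result from two estimates. Section 3 discusses what remains open. The Appendix proves the estimates, treats general irregular states, and gives explicit examples.

\section{Regularizing Map: Irregular States to Descendants}

Consider the correlators
\begin{equation}
A_N=\Big\langle\prod_{j=1}^NW_{p_j}(\al_j,t^{(j)}|\xi_j)\Big\rangle,\qquad
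S_N=\Big\langle\prod_{j=1}^Ne^{2\al_j\phi}(\xi_j)\Big\rangle .
\end{equation}
We allow any $b\ne0$ with $\re b\ge0$, which gives every $c\in\mathbb C$. Put $x_k=\pa^k\phi/(k-1)!$ and $y_k=k\,\pa/\pa x_k$. The fields $:u(x)e^{2\al\phi}:$, with $u$ a polynomial, form the Fock module $\cF=\bigoplus_n\cF_n$, where $x_k$ has level $k$. For $k\ge1$ the modes of $T=-(\pa\phi)^2+Q\pa^2\phi$ act by
\begin{equation}\label{L}
\begin{split}
L_{-k}&=\big(2\al+(k-1)Q\big)x_k-\sum_{j=1}^{k-1}x_jx_{k-j}+\sum_{j\ge1}x_{k+j}y_j,\\
L_k&=\tfrac12\big((k+1)Q-2\al\big)y_k-\tfrac14\sum_{j=1}^{k-1}y_jy_{k-j}+\sum_{j\ge1}x_jy_{k+j}.
\end{split}
\end{equation}
The operator (\ref{W}) corresponds to
\begin{equation}\label{un}
\exp\Big(2\sum_k\frac{t_kx_k}{k}\Big)=\sum_{n\ge0}u_n(t),\qquad u_n(t)\in\cF_n .
\end{equation}

Let $\cV=\bigoplus_n\cV_n$ be the Verma module of weight $\Delta$, and $\pi_\al:\cV\to\cF$ the homomorphism with $\pi_\al|\Delta\rangle=1$. Up to a nonzero numerical factor, its determinant in the monomial bases is \cite{TK}
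\begin{equation}\label{det}
\det\pi_\al\big|_{\cV_n}=\prod_{rs\le n}(\al-\al_{r,s})^{P(n-rs)},\qquad
\al_{r,s}=-\frac{(r-1)b+(s-1)b^{-1}}2,
\end{equation}
where $r,s\ge1$ and $P$ counts partitions. Away from the degenerate momenta $\al_{r,s}$ we define the \emph{regularizing map} $R_\al=\pi_\al^{-1}$.

As usual \cite{ZZ}, in the interacting theory $:u(x)e^{2\al\phi}:$ means the descendant $R_\al u$. This is forced if the composite fields are to have the operator products (\ref{L}) with $T$. Correlators of descendants are multilinear in the states and obey the Ward identities \cite{BPZ}: with $\xi_{ij}=\xi_i-\xi_j$ and $k\ge2$,
\begin{equation}\label{ward}
\langle L_{-1}^{(j)}w\rangle=\pa_j\langle w\rangle,\qquad
\langle L_{-k}^{(j)}w\rangle=-\sum_{i\ne j}\sum_{m\ge-1}\binom{1-k}{m+1}\frac{\langle L_m^{(i)}w\rangle}{\xi_{ij}^{\,k+m}} .
\end{equation}
For a sequence $\bk=(k_1,\dots,k_\ell)$ of positive integers, call $L_{-\bk}=L_{-k_1}\cdots L_{-k_\ell}$ a word of length $\ell(\bk)=\ell$ and level $|\bk|=\sum k_i$. Removing the leftmost letter repeatedly by (\ref{ward}), one writes the correlator of $N$ words as $\cD_{\bk_1\dots\bk_N}S_N$. Here $\cD_{\bk_1\dots\bk_N}$ is a differential operator whose coefficients are polynomials in $c$, $\Delta_j$ and $\xi_{ij}^{-1}$.

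To compute $R_\al$, introduce
\begin{equation}\label{H}
H=\sum_{k\ge1}L_{-k}y_k=\sum_{k\ge1}\big(2\al+(k-1)Q\big)x_ky_k+\sum_{i,j\ge1}\big(x_{i+j}y_iy_j-x_ix_jy_{i+j}\big).
\end{equation}
This is the Calogero--Sutherland Hamiltonian. Its expression through Virasoro generators goes back to \cite{AMOS} and was applied to the lowest Gaiotto states in \cite{Y}. Give $\cF$ the Hermitian product with $\|1\|=1$ and $x_k^\dagger=y_k$. The cubic part of (\ref{H}) is then anti-Hermitian. Since $\re Q\ge0$ and $\sum_kx_ky_k$ is the level,
\begin{equation}\label{acc}
\re\langle u,Hu\rangle\ge 2n\re\al\,\|u\|^2,\qquad u\in\cF_n .
\end{equation}
So $H$ is invertible at positive levels when $\re\al>0$. Iterating the identity $u=\sum_kL_{-k}y_kH^{-1}u$ down to level zero gives
\begin{equation}\label{R}
R_\al u=\sum_{|\bk|=n}\gamma_\bk(\al;u)\,L_{-\bk}|\Delta\rangle,\qquad
\gamma_\bk(\al;u)=y_{k_\ell}H^{-1}\cdots y_{k_1}H^{-1}u\in\mathbb C .
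\end{equation}
Both sides are rational in $\al$, so this determines $R_\al$ everywhere. Inserting (\ref{un}) at each point, we arrive at
\begin{equation}\label{main}
\boxed{\;A_N=\sum_{n_1,\dots,n_N\ge0}\bigg[\sum_{|\bk_j|=n_j}\ \prod_{j=1}^N\gamma_{\bk_j}\big(\al_j;u_{n_j}(t^{(j)})\big)\;\cD_{\bk_1\dots\bk_N}S_N\bigg]\;}
\end{equation}
Each bracket is the correlator of the vectors $R_{\al_j}u_{n_j}(t^{(j)})$, and is understood in this way when $H$ is not invertible.

So far (\ref{main}) is a formal series. To sum it, define a norm on $\cV_n$ by
\begin{equation}\label{norm}
\|v\|_*=\min\Big\{\sum_\bk|\beta_\bk|\,\ell(\bk)!\ :\ v=\sum_{|\bk|=n}\beta_\bk L_{-\bk}|\Delta\rangle\Big\}.
\end{equation}
The linear relations between words involve neither $\Delta$ nor $c$, so this norm is independent of $\al$ and $b$. Call $\al$ \emph{admissible} if, for some $\kappa\ge0$,
\begin{equation}\label{adm}
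|\al-\al_{r,s}|\ge e^{-\kappa\sqrt{rs}}\qquad\text{for all }r,s\ge1 .
\end{equation}
If $\re b>0$, that is $c\notin(-\infty,1]$, the $\al_{r,s}$ have no accumulation point and (\ref{adm}) just says $\al\ne\al_{r,s}$. If $c\le1$ they lie on the imaginary axis. Then every $\al$ off the axis is admissible, and so is almost every $\al$ on it, because $\sum_{r,s}e^{-\kappa\sqrt{rs}}\to0$ as $\kappa\to\infty$.

The following estimates are proved in Appendices 4a and 4b.

\begin{lemma}\label{l1}
At level $n$, the map $\prod_{rs\le n}(\al-\al_{r,s})\,R_\al$ is polynomial in $\al$. If $\al$ is admissible, then
\begin{equation}\label{b1}
\|R_\al u\|_*\le C_\al^{\,n}\|u\|\quad(u\in\cF_n),\qquad
C_\al=2\exp\big(2\theta+2\kappa+8\sqrt{2\theta/h}\,\big),
\end{equation}
where $\theta=1+2|\al|$ and $h=\frac12\min(|b|,|b|^{-1})$.
\end{lemma}

\begin{lemma}\label{l2}
Let $d=\min_{i\ne j}|\xi_{ij}|$ and $0<\epsilon\le\min(1,d/4)$. Let $f$ be holomorphic on the closed polydisc of radius $\epsilon$ around $\xi$, with maximum modulus $|f|_\epsilon$ there. Then
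\begin{equation}\label{b2}
|\cD_{\bk_1\dots\bk_N}f(\xi)|\le|f|_\epsilon\prod_{j=1}^N(K/\epsilon)^{|\bk_j|}\,\ell(\bk_j)!\,,
\end{equation}
where $K=12eN^2\Gamma\max(1,4/d)$ and $\Gamma=4+2\max_j|\Delta_j|+|c|$.
\end{lemma}

We assume that $S_N$ is holomorphic on such a polydisc. A real-analytic correlator is included by treating $\bar\xi$ as an independent, fixed variable. This covers the three-point function. It also covers Liouville correlators with $N>3$ wherever the bootstrap formula of \cite{GKRV,BGKRX} writes them as squared norms of holomorphic Hilbert-space valued functions.

\begin{theorem}\label{t1}
Let $\al_1,\dots,\al_N$ be admissible and let the ranks be arbitrary.

(i) The series (\ref{main}) over $n_1,\dots,n_N$ converges absolutely to an entire function of all the multipoles. With $M=2K\max_jC_{\al_j}$, which does not depend on the ranks,
\begin{equation}\label{gauss}
|A_N|\le2^N|S_N|_\epsilon\,\exp\Big(\sum_{j,k}\frac2k\Big(\frac M\epsilon\Big)^{2k}|t^{(j)}_k|^2\Big).
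\end{equation}

(ii) There is a kernel $\mathcal K$, entire in the variables $(z_j-\xi_j)^{-1}$ and depending on $b,\al_j,t^{(j)},\xi_j$ but not on $S_N$, such that
\begin{equation}\label{kernel}
A_N=\oint_{\xi_1}\frac{dz_1}{2\pi i}\cdots\oint_{\xi_N}\frac{dz_N}{2\pi i}\ \mathcal K(z)\,S_N(z_1,\dots,z_N).
\end{equation}

(iii) For $N=3$ and $\re b>0$,
\begin{equation}\label{three}
A_3=\frac{C_{\rm DOZZ}(\al_1,\al_2,\al_3)\ F(\al,t;\xi)}
{|\xi_{12}|^{2(\Delta_1+\Delta_2-\Delta_3)}|\xi_{13}|^{2(\Delta_1+\Delta_3-\Delta_2)}|\xi_{23}|^{2(\Delta_2+\Delta_3-\Delta_1)}},
\end{equation}
where $F\prod_j\Upsilon_b(2\al_j)$ is jointly entire in the momenta and the multipoles.
\end{theorem}

Here $\Upsilon_b$ is the entire function of the DOZZ formula \cite{DO,ZZ}. Its zeros are $2\al_{r,s}$ and $Q-2\al_{r,s}$, counted with multiplicity. Since $\prod_j\Upsilon_b(2\al_j)$ stands in the numerator of $C_{\rm DOZZ}$, part (iii) shows that in any rank the poles of $A_3$ come only from the DOZZ denominator.

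\begin{proof}
(i) Decompose each $R_{\al_j}u_{n_j}$ into words so as to attain the minimum in (\ref{norm}). By the two lemmas, the bracket in (\ref{main}) is bounded by $|S_N|_\epsilon\prod_j(M/2\epsilon)^{n_j}\|u_{n_j}(t^{(j)})\|$. The norms of the components of a coherent state satisfy
\[
\sum_nq^n\|u_n(t)\|^2=\exp\Big(4\sum_k\frac{|t_k|^2q^k}k\Big).
\]
Taking $q=(M/\epsilon)^2$ gives
\[
(M/2\epsilon)^n\|u_n(t)\|\le2^{-n}\exp\Big(2\sum_k\frac{|t_k|^2q^k}k\Big).
\]
Summation proves (\ref{gauss}) and locally uniform convergence in $t$. The terms are polynomials in $t$, so the sum is entire.

(ii) With the same decompositions, replace $S_N$ by any holomorphic $f$. The series defines a linear functional bounded by $B_\epsilon|f|_\epsilon$, with $B_\epsilon<\infty$ for \emph{every} small $\epsilon$. Its values $\mu_{m_1\dots m_N}$ on the monomials $\prod_j(z_j-\xi_j)^{m_j}$ are at most $B_\epsilon\,\epsilon^{\sum m_j}$ in modulus. Hence $\mathcal K=\sum\mu_{m_1\dots m_N}\prod_j(z_j-\xi_j)^{-m_j-1}$ converges whenever all $z_j\ne\xi_j$. Applying the functional to the Taylor series of $S_N$ gives (\ref{kernel}).

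(iii) Define $F$ by applying (\ref{main}) to the holomorphic power factor of $S_3$ and dividing by that factor. By the first statement of Lemma \ref{l1}, each term becomes entire in the momenta after multiplication by $\prod_j\Upsilon_b(2\al_j)$. Take a circle of arbitrarily large radius that avoids the $\al_{r,s}$. The constants $C_{\al_j}$ and $K$ stay bounded when the three momenta lie on it, so the series converges uniformly there, for bounded $t$. By the maximum principle it converges uniformly on the enclosed polydisc.
\end{proof}

Antiholomorphic multipoles are included by a second copy of (\ref{kernel}) acting on $\bar\xi$. The order two in (\ref{gauss}) cannot be lowered in general (Appendix 4d).

The proof of (i) allows infinitely many multipoles, as long as the exponent in (\ref{gauss}) is finite. This identifies $A_N$ as a colliding limit of functions, and not only of formal series. Place chiral primaries of momenta $\beta_a=\frac1p\sum_{l=1}^pt_lz_a^{-l}$ at $\xi+z_a$, where $z_a=\eta e^{2\pi ia/p}$, $a=1,\dots,p$, and one of momentum $\al-\sum_a\beta_a$ at $\xi$. Fuse them without screening charges and divide by their mutual Wick contractions. The result is the state (\ref{un}) with moments $t'_k=\sum_a\beta_az_a^k$, that is $t'_{k+ip}=\eta^{ip}t_k$ for $1\le k\le p$, $i\ge0$. The correlator of $N$ such clusters is therefore holomorphic for $|\eta|<\epsilon/M$, and equals $A_N$ at $\eta=0$.

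Finally, the operators (\ref{W}) do not exhaust the solutions of (\ref{irr}). Let $|I\rangle=\sum_nI_n$, $I_n\in\cV_n$, be any formal vector annihilated by all $L_k$ with $k>2p$. Its two-point function with a primary, taken in an arbitrary local coordinate, is the formal series
\begin{equation}\label{Z}
Z_I(\tau)=\langle\Delta|e^{\tau_1L_1+\dots+\tau_{2p}L_{2p}}|I\rangle .
\end{equation}
This one function controls all the other correlators, as we prove in Appendix 4c.

\begin{theorem}\label{t2}
(i) Let $\al$ and $Q-\al$ be admissible. Then $Z_I$ is entire if and only if $\|I_n\|_*^{1/n}\to0$.

(ii) The level expansion of any $N$-point function of states with $\|I_n\|_*^{1/n}\to0$ converges absolutely, and has the form (\ref{kernel}).

(iii) Take any pants decomposition in any genus, with such states or operators (\ref{W}) of admissible momenta on the external legs. Suppose that $\al_e$ and $Q-\al_e$ are admissible for each internal edge $e$. Then the conformal block converges in a polydisc of sewing parameters $q_e$, whose radii depend only on $b$, the momenta and the decomposition.
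\end{theorem}

For any eigenvalues $\Lambda_k$, the solutions of (\ref{irr}) in the completed Verma module are labelled by the arbitrary formal series
\[
\zeta=\langle\Delta|e^{\tau_1L_1}\cdots e^{\tau_{p-1}L_{p-1}}|I\rangle
\]
(see \cite{FJK}). An invertible polynomial change of variables turns $Z_I$ into $\zeta\exp\sum_{k\ge p}\Lambda_k\tau_k$. The criterion is thus that $\zeta$ be entire. It is automatic for $p=1$, and it includes the half-integer ranks, for which $\Lambda_{2p}=0$.

\section{Conclusions}

Formula (\ref{main}) expresses the correlators of irregular vertex operators through those of primaries, for any number of points and any ranks, and it converges for all values of the multipoles. The Gaussian factor of \cite{CPZ} is replaced by the kernel (\ref{kernel}), which for three points reduces to multiplication by the entire function $F$. The exponential bound on the regularizing map uses neither unitarity nor an instanton formula. For this reason it also applies to complex $c$, to half-integer ranks and to vertices with three internal lines.

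Several questions are not settled here. The radii in Theorem \ref{t2}(iii) are not optimal. We have not studied the expansions at large multipoles constructed in \cite{GT,Nag}, which are expected to be only asymptotic. Also, our operators are those of \cite{CPZ} and belong to a single conformal family. The Argyres--Douglas partition functions of \cite{GT} involve further integrals over intermediate momenta, whose convergence would require better control of our constants at large momentum.

\section{Appendix}

\section*{4a. Bound on the regularizing map}

We prove Lemma \ref{l1}. Fix $n\ge1$, and let $\|R_\al\|$ be the operator norm from $(\cF_n,\|\cdot\|)$ to $(\cV_n,\|\cdot\|_*)$. For fixed $\al$, inequality (\ref{acc}) alone loses a factor of order $\sqrt{n!}$. We therefore use it only far to the right in the $\al$-plane, and return by the maximum principle.

\subsection*{Large momenta}

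Let $2\re\al\ge\sqrt n$ and $1\le m\le n$. On $\cF_m$, (\ref{acc}) gives $\|H^{-1}\|\le1/(m\sqrt n)$, and $\sum_k\|y_ku\|^2=m\|u\|^2$ gives $\|y_k\|\le\sqrt m$. Thus $\|y_kH^{-1}\|\le1/m$. In (\ref{R}), the factor $y_{k_i}H^{-1}$ acts at level $k_i+\dots+k_\ell\ge\ell-i+1$, so $|\gamma_\bk|\le\|u\|/\ell!$. There are $2^{n-1}$ words of level $n$, and hence
\begin{equation}\label{far}
\|R_\al\|\le2^n\qquad\text{for }2\re\al\ge\sqrt n .
\end{equation}
On $\cF_m$ the operator $H-2\al m$ does not depend on $\al$. So (\ref{R}) also shows that $R_\al\to0$ as $\al\to\infty$ in any direction.

\subsection*{Poles}

The following argument is the standard one for the simplicity of the poles at Kac weights. Suppose first that $b^2\notin\mathbb Q$, so that the $\al_{r,s}$ are distinct. At $\al=\al_{r,s}$, the kernel of $\pi_\al$ contains a nonzero vector of level $rs$, by (\ref{det}). The kernel is a submodule, and the algebra generated by the $L_{-k}$ has no zero divisors. Therefore the kernel has dimension at least $P(n-rs)$ at level $n$.

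A submatrix obtained by deleting one row and one column then has corank at least $P(n-rs)-1$, so its determinant vanishes at $\al_{r,s}$ to at least this order. All cofactors of $\pi_\al$ are thus divisible by $\prod_{rs\le n}(\al-\al_{r,s})^{P(n-rs)-1}$. The remainder of division by this monic polynomial is continuous in $b$, so divisibility holds for all $b\ne0$. Cramer's rule and (\ref{det}) give the first statement of the lemma.

\subsection*{Maximum principle}

Reflect the poles in the line $2\re\al=\sqrt n$ and form the Blaschke product
\[
B(\al)=\prod_{rs\le n}\frac{\al-\al_{r,s}}{\al-\sqrt n+\overline{\al_{r,s}}} .
\]
It has modulus one on the line. Since $\re\al_{r,s}\le0$, its poles lie to the right of the line. Hence $B(\al)R_\al$ is holomorphic for $2\re\al\le\sqrt n$, vanishes at infinity, and has norm at most $2^n$ on the boundary. By the maximum principle the same bound holds in the whole half-plane. There we also have
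\[
|\al-\sqrt n+\overline{\al_{r,s}}|=|\sqrt n-\bar\al-\al_{r,s}|\le|\al-\al_{r,s}|+\sqrt n-2\re\al ,
\]
and $\sqrt n-2\re\al\le\theta\sqrt n$. Together with (\ref{far}), this proves for all $\al\ne\al_{r,s}$ that
\begin{equation}\label{prod}
\|R_\al\|\le2^n\prod_{rs\le n}\Big(1+\frac{\theta\sqrt n}{|\al-\al_{r,s}|}\Big).
\end{equation}

\subsection*{Estimate of the product}

If $rs\le n$, then $r\le\sqrt n$ or $s\le\sqrt n$. Fix $r\le\sqrt n$. The points $\al_{r,s}$ with $s\le n/r$ lie on a line, with spacing at least $h$. Number them $j=0,1,\dots$ by increasing distance from $\al$. By (\ref{adm}), the point $j=0$ is at distance at least $e^{-\kappa\sqrt n}$. The point $j\ge1$ is at distance at least $jh/2$, because any $j+1$ of the points span a segment of length at least $jh$.

We use $\log(1+x)\le x$ for the nearest point, after extracting $e^{\kappa\sqrt n}$, and $\log(1+x)\le\sqrt x$ for the others. With $\sum_{1\le j\le J}j^{-1/2}\le2\sqrt J$ this gives
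\[
\sum_{s\le n/r}\log\Big(1+\frac{\theta\sqrt n}{|\al-\al_{r,s}|}\Big)\le(\theta+\kappa)\sqrt n+2\sqrt{\frac{2\theta}h}\ \frac{n^{3/4}}{\sqrt r}.
\]
The sum over $r\le\sqrt n$ is at most $(\theta+\kappa+4\sqrt{2\theta/h})\,n$. The pairs with $s\le\sqrt n$ obey the same bound. Substitution in (\ref{prod}) proves (\ref{b1}). \qed

\section*{4b. Bound on the Ward operators}

\subsection*{Moving a positive mode through a word}

Let $\nu\ge1$, $m\ge0$, and let $\bk$ have length $\ell$ and level at most $\nu$. We claim that commuting $L_m$ to the right gives
\begin{equation}\label{comm}
L_mL_{-\bk}|\Delta\rangle=\sum_{\ell(\bk')\le\ell}\beta_{\bk'}L_{-\bk'}|\Delta\rangle,\qquad
\sum_{\bk'}|\beta_{\bk'}|\,\nu^{\ell(\bk')}\le\Gamma e^{3m}\nu^{\ell+1}.
\end{equation}
For $m=0$ this follows from $|\Delta|+\nu\le\Gamma\nu$. For $m>0$, the moving generator $L_{m'}$ either passes a letter $L_{-k}$ or is replaced, together with it, by their commutator. If $k<m'$, the letter is absorbed with a factor $m'+k\le2m$, and a positive mode moves on.

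A positive mode annihilates $|\Delta\rangle$. So each nonzero term consists of $j\ge0$ absorptions followed by one commutator with a letter $k\ge m'$. There are two cases.
\begin{itemize}
\item If $k>m'$, the last factor is at most $2k$ and the new word has length $\ell-j$.
\item If $k=m'$, the last factor is an eigenvalue of $2kL_0+\frac c{12}(k^3-k)$. Its modulus is at most $k\nu(2+2|\Delta|+|c|m^2/12)$, and the new word has length $\ell-j-1$.
\end{itemize}
In both cases the last factor times $\nu^{\ell(\bk')}$ is at most $\Gamma e^mk\,\nu^{\ell-j}$. The absorbed letters can be chosen in at most $\nu^j/j!$ ways, and the sum of $k$ over the choices of the last letter is at most $\nu$. The total is at most
\[
\sum_{j\ge0}\frac{(2m\nu)^j}{j!}\,\Gamma e^m\nu^{\ell-j+1}=\Gamma e^{3m}\nu^{\ell+1},
\]
which is (\ref{comm}). The same bound holds for words in the letters $L^{(j)}_{-k}$ at several points, since letters at different points commute.

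\subsection*{Proof of Lemma \ref{l2}}

Put $\rho=\max(1,4/d)$ and $K_0=12N\Gamma\rho$. On the polydisc the points stay at least $d/2$ apart, and $\big|\binom{1-k}{m+1}\big|\le2^{k+m}$. So the coefficient in (\ref{ward}) has modulus at most $\rho^{k+m}$.

Fix $\nu\ge1$. We show, by induction on $n\le\nu$, that every word $w$ of total level $n$ and total length $\ell$ satisfies
\begin{equation}\label{ind}
|\cD_wf|_{\epsilon(1-\ell/\nu)}\le K_0^{\,n}(\nu/\epsilon)^\ell|f|_\epsilon .
\end{equation}
This is trivial for the empty word. Let $w=L^{(j)}_{-k}w'$. Cauchy's inequality on discs of radius $\epsilon/\nu$ gives, for every $i$,
\[
|\pa_i\cD_{w'}f|_{\epsilon(1-\ell/\nu)}\le K_0^{\,n-k}(\nu/\epsilon)^\ell|f|_\epsilon .
\]
This settles $k=1$, and for $k\ge2$ it bounds the terms $m=-1$ of (\ref{ward}).

For $m\ge0$, the vector $L_m^{(i)}w'$ is a combination of words of level $n-k-m$ and length less than $\ell$. By (\ref{comm}), the induction hypothesis and $\epsilon\le1$, its correlator is bounded on the same polydisc by $\Gamma e^{3m}K_0^{\,n-k-m}(\nu/\epsilon)^\ell|f|_\epsilon$. Summing over $i$ and $m$, we obtain the right side of (\ref{ind}) multiplied by at most
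\[
N\Big(\frac\rho{K_0}\Big)^k\Big(1+\Gamma\sum_{m\ge0}\Big(\frac{e^3\rho}{K_0}\Big)^m\Big)\le\frac{1+2\Gamma}{12\Gamma}<1 ,
\]
where we used $e^3\rho/K_0\le e^3/48<1/2$. This proves (\ref{ind}).

Now take $\nu=n$. Since $\epsilon^{-\ell}\le\epsilon^{-n}$ and $n^\ell\le e^n\ell!\le(eN)^n\prod_j\ell(\bk_j)!$, we get (\ref{b2}) with $K=eNK_0$. \qed

\section*{4c. General irregular states}

We prove Theorem \ref{t2}. Define a symmetric bilinear form on $\cF$ by $(1,1)=1$ and $(x_ku,u')=\frac12(u,y_ku')$. By (\ref{L}), the transpose of $L_{-k}$ at momentum $Q-\al$ is $L_k$ at momentum $\al$. Hence $(\pi_{Q-\al}v',\pi_\al v)$ equals the Shapovalov form $\langle v'|v\rangle$.

For a partition $\lambda$, let $e_\lambda$ be the positive multiple of $\prod_ix_{\lambda_i}$ with $\|e_\lambda\|=1$. Then $(e_\lambda,e_{\lambda'})=2^{-\ell(\lambda)}\delta_{\lambda\lambda'}$, so the identity on $\cV_n$ is
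\begin{equation}\label{one}
1=\sum_{|\lambda|=n}2^{\ell(\lambda)}\,|R_\al e_\lambda\rangle\langle R_{Q-\al}e_\lambda| .
\end{equation}
(A different resolution of the identity, through singular vectors, is given in \cite{FQS}.) Lemma \ref{l1} and $P(n)\le2^n$ yield
\begin{equation}\label{shap}
\sum_{|\lambda|=n}2^{\ell(\lambda)}\|R_\al e_\lambda\|_*\|R_{Q-\al}e_\lambda\|_*\le E_\al^{\,n},\qquad E_\al=4C_\al C_{Q-\al}.
\end{equation}
In particular,
\begin{equation}\label{dual}
\|I_n\|_*\le E_\al^{\,n}\max_{|\bk|=n}\frac{|\langle\Delta|L_{k_1}\cdots L_{k_\ell}|I\rangle|}{\ell!} .
\end{equation}

(i) The $L_k$ with $k>2p$ span an ideal in the Lie algebra of positive modes. The quotient $\mathfrak g$ is finite-dimensional and nilpotent, and $X\mapsto\langle\Delta|X|I\rangle$ descends to its enveloping algebra. So the matrix element in (\ref{dual}) vanishes unless all $k_i\le2p$, in which case $\ell\ge n/2p$.

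Suppose $Z_I$ is entire. Through exponential coordinates it is a holomorphic function on the simply connected group $G$ of $\mathfrak g$. The Campbell--Hausdorff formula, which terminates, gives
\[
\langle\Delta|L_{k_1}\cdots L_{k_\ell}|I\rangle=\pa_{s_1}\cdots\pa_{s_\ell}Z_I\big(e^{s_1L_{k_1}}\cdots e^{s_\ell L_{k_\ell}}\big)\Big|_{s=0}.
\]
Equip $G$ with the left-invariant Hermitian metric in which $L_1,\dots,L_{2p}$ are orthonormal, and let $\sigma\ge e$. If all $|s_i|\le\sigma/\ell$, the argument of $Z_I$ lies in the closed ball of radius $\sigma$ around the identity. This ball is compact, so $|Z_I|\le Z_\sigma<\infty$ on it. Cauchy's inequality bounds the derivative by $Z_\sigma(\ell/\sigma)^\ell\le Z_\sigma\,\ell!\,(e/\sigma)^{n/2p}$. Now (\ref{dual}) gives
\[
\limsup_n\|I_n\|_*^{1/n}\le E_\al(e/\sigma)^{1/2p},
\]
and we let $\sigma\to\infty$.

For the converse, extend $\|\cdot\|_*$ to $\cV$ by summing over levels. Expand the exponential below, apply (\ref{comm}) repeatedly with $\nu=n$, and use $\ell!\le n^\ell\le e^n\ell!$ for $\ell\le n$. This gives
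\begin{equation}\label{flow}
\big\|e^{\sum_k\tau_kL_k}v\big\|_*\le\exp\Big(n+n\Gamma\sum_ke^{3k}|\tau_k|\Big)\|v\|_*,\qquad v\in\cV_n .
\end{equation}
If $\|I_n\|_*^{1/n}\to0$, the expansion of (\ref{Z}) by levels therefore converges uniformly for bounded $\tau$.

(ii) We have $\sum_n(K/\epsilon)^n\|I_n\|_*<\infty$ for every $\epsilon>0$. Lemma \ref{l2} then gives absolute convergence, and the kernel is constructed as in Theorem \ref{t1}.

(iii) Apart from the factor $\prod_eq_e^{\Delta_e}$, the block is a sum over the levels $n_e$ of the internal edges and the levels of the external legs. Each edge carries $q_e^{n_e}$ times (\ref{one}), and each vertex carries the normalized chiral three-point function.

By Lemma \ref{l2}, a vertex with states $v_i$ of levels $n_i$ is bounded by a constant times $\prod_iK_1^{n_i}\|v_i\|_*$, for some $K_1$ depending only on $c$ and the weights. Passing from the coordinates $z-\xi_i$ to the usual ones at $0,1,\infty$ inserts operators $a^{L_0}e^{\tau L_1}$ with fixed $a,\tau$. By (\ref{flow}) this only changes the constants.

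By (\ref{shap}), the whole series is dominated by a product of independent sums. An internal edge gives $\sum_n(E_{\al_e}K_1^2|q_e|)^n$, which converges for $|q_e|<1/(E_{\al_e}K_1^2)$. An external leg gives $\sum_nK_1^n\|I_n\|_*$. This is finite by hypothesis or, for the operators (\ref{W}), by the proof of Theorem \ref{t1}(i). \qed

\section*{4d. Explicit examples}

\subsection*{Ranks one and two}

From (\ref{L}) we have $L_{-1}1=2\al x_1$, $L_{-1}^21=4\al^2x_1^2+2\al x_2$ and $L_{-2}1=(2\al+Q)x_2-x_1^2$. Through level two, the irregular operator is therefore the descendant
\begin{equation}
\Big[1+\frac{t_1}\al L_{-1}+\frac{\big(2(2\al+Q)t_1^2+t_2\big)L_{-1}^2+4\al(\al t_2-t_1^2)L_{-2}}{2\al(2\al+b)(2\al+b^{-1})}+\dots\Big]|\Delta\rangle .
\end{equation}
Put this operator at $\xi_1=0$ and primaries at $\xi_2=1$, $\xi_3\to\infty$, and let $\delta=\Delta_1+\Delta_2-\Delta_3$. Then $L_{-1}$, $L_{-1}^2$ and $L_{-2}$ contribute $\delta$, $\delta(\delta+1)$ and $\delta+\Delta_2$. Through level two,
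\begin{equation}
\log F=\frac\delta{\al_1}\Big(t_1+\frac{t_2}2\Big)
-\frac{(\delta-2\al_1\al_2)\big(\delta-2\al_1(Q-\al_2)\big)}{2\al_1^2(2\al_1+b)(2\al_1+b^{-1})}\,(t_1^2-\al_1t_2)+\dots
\end{equation}
The coefficient of $t_1^2$ depends on all three momenta, whereas in \cite{CPZ} it depends only on the positions.

\subsection*{Three operators of arbitrary ranks}

Free-field correlators with screening charges obey (\ref{L}) and (\ref{ward}) \cite{DF}, so they compute $F$ at special momenta. Put $\mathcal T_j=\al_j+\sum_kt_k^{(j)}\pa_j^k/k!$. For $\sum_j\al_j=Q$, Wick's theorem gives
\begin{equation}
F=F_0\equiv\exp\Big(-2\sum_{i<j}(\mathcal T_i\mathcal T_j-\al_i\al_j)\log\xi_{ij}\Big).
\end{equation}
The exponent contains $-2t_1^{(i)}t_1^{(j)}/\xi_{ij}^2$, so the order two in (\ref{gauss}) is attained. For generic momenta with $\sum_j\al_j=Q-b$,
\begin{equation}\label{screen}
F=F_0\,\frac{\oint dz\,\prod_j(z-\xi_j)^{-2b\al_j}\exp\Big(2b\sum_{j,k}\dfrac{t_k^{(j)}}{k(z-\xi_j)^k}\Big)}{\oint dz\,\prod_j(z-\xi_j)^{-2b\al_j}},
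\end{equation}
with a Pochhammer contour around $\xi_1$ and $\xi_2$.

\subsection*{The factor $F$ is not an exponential}

Keep only the multipole $t=t_1^{(1)}$ in (\ref{screen}), with the points at $0,1,\infty$. Expanding in $t$ and evaluating the beta integrals, we find
\begin{equation}
F=e^{2\al_2t}\,{}_1F_1(\mu;\nu;2bt),\qquad\mu=2b(\al_1+\al_2)-1,\quad\nu=2b\al_1 .
\end{equation}
The coefficient of $t^3$ in $\log F$ is then
\[
\frac{8b^3\mu(\nu-\mu)(\nu-2\mu)}{3\nu^3(\nu+1)(\nu+2)},
\]
which does not vanish identically.

For general momenta and positions, the coefficient of $t^3$ in $\log F$ is a rational function of them, by (\ref{main}). It is therefore generically nonzero, for every $b$, including $Q=0$. By Theorem \ref{t1}, $F$ is entire of order at most two in $t$. If it had no zeros, Hadamard's theorem would make $\log F$ a polynomial of degree at most two. Thus $F$ generically has zeros, and $A_3/S_3$ is not the exponential of any polynomial in the multipoles.

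\begin{thebibliography}{99}

\bibitem{AGT} L.~F. Alday, D. Gaiotto and Y. Tachikawa, arXiv:0906.3219.

\bibitem{G} D. Gaiotto, arXiv:0908.0307.

\bibitem{BMT} G. Bonelli, K. Maruyoshi and A. Tanzini, arXiv:1112.1691.

\bibitem{GT} D. Gaiotto and J. Teschner, arXiv:1203.1052.

\bibitem{NS} H. Nagoya and J. Sun, arXiv:1002.2598.

\bibitem{PR} D. Polyakov and C. Rim, arXiv:1601.07756.

\bibitem{CPZ} S.-K. Choi, D. Polyakov and C. Zhang, \emph{Interactions of Irregular Gaiotto States in Liouville Theory}, arXiv:1708.03162.

\bibitem{FJK} E. Feli\'nska, Z. Jask\'olski and M. Koszto{\l}owicz, arXiv:1112.4453.

\bibitem{Nag} H. Nagoya, arXiv:1505.02398 and arXiv:2605.28002; H. Nagoya and H. Nakagawa, arXiv:2601.11111.

\bibitem{ILT} A. Its, O. Lisovyy and Yu. Tykhyy, arXiv:1403.1235.

\bibitem{FM} G. Felder and M. M\"uller-Lennert, arXiv:1709.05232.

\bibitem{ABT} P. Arnaudo, G. Bonelli and A. Tanzini, arXiv:2212.06741.

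\bibitem{LF} B. Le Floch, arXiv:2606.31953.

\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas, arXiv:2005.11530 and arXiv:2112.14859.

\bibitem{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie, arXiv:2610.03540.

\bibitem{CJSWZ} G. Cai, S. Jin, X. Sun, B. Wu and Z. Zhuang, arXiv:2612.41188, Section 1.5.

\bibitem{TK} A. Tsuchiya and Y. Kanie, Publ. RIMS {\bf 22} (1986) 259; E. Frenkel, Phys. Lett. B {\bf 286} (1992) 71.

\bibitem{ZZ} A.~B. Zamolodchikov and Al.~B. Zamolodchikov, hep-th/9506136.

\bibitem{BPZ} A.~A. Belavin, A.~M. Polyakov and A.~B. Zamolodchikov, Nucl. Phys. B {\bf 241} (1984) 333.

\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, hep-th/9411053 and hep-th/9503043.

\bibitem{Y} S. Yanagida, arXiv:1003.1049.

\bibitem{DO} H. Dorn and H.-J. Otto, hep-th/9403141.

\bibitem{FQS} J.-F. Fortin, L. Quintavalle and W. Skiba, arXiv:2409.12224.

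\bibitem{DF} Vl.~S. Dotsenko and V.~A. Fateev, Nucl. Phys. B {\bf 240} (1984) 312.

\end{thebibliography}

\end{document}
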